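\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\Rp{\mathbb{R}_+}
\def\N{\mathbb{N}}
\def\sM{\mathbf{M}}
\def\sZ{\mathcal{Z}}
\def\sZhat{\widehat{\mathcal{Z}}}
\def\Zhat{\widehat{Z}}
\def\What{\widehat{W}}
\def\Ehat{\widehat{E}}
\def\la{\langle}
\def\ra{\rangle}
\def\wk{\stackrel{w}{\rightarrow}}
\def\muz{\mathbf{0}}
\def\xstar{x^*}
\def\eps{\varepsilon}

\title{\small\bf A SHORT PROOF OF THE DIFFUSION LIMIT FOR\\
SHORTEST REMAINING PROCESSING TIME QUEUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gromoll, Kruk, and Puha on the
measure-valued diffusion limit of a Shortest Remaining Processing Time (SRPT)
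queue, under its original assumptions. The main step is a pathwise inequality.
If many small jobs accumulate, then either the total workload rises abruptly, or
some long block of arrivals contains few large jobs. The first is ruled out by
continuity of the classical workload limit, and the second by a binomial tail
bound. No limit theorem for truncated load processes is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A server following the Shortest Remaining Processing Time (SRPT) policy always
works on the job that is closest to completion, and interrupts it if a shorter
one arrives. Thus, for any threshold $x>0$, a job with residual service time
above $x$ must wait as long as some job with residual service time at most $x$
is present. Given $x$, we call jobs of the first kind \emph{large} and jobs of
the second kind \emph{small}.

Schrage \cite{Sch} proved that no policy has a shorter queue than SRPT at any
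time. To find out how short this queue is, one turns to scaling limits of the
measure that records all residual service times. Fluid limits were obtained by
Down, Gromoll, and Puha \cite{DGP}, and by Atar, Biswas, Kaspi, and Ramanan
\cite{ABKR}.

The diffusion limit is due to Gromoll, Kruk, and Puha \cite{GKP}. Kruk
\cite{K19} later derived it from his diffusion limit for earliest deadline
first queues \cite{K07}; see the account in \cite[Section 1]{BBP}. For unbounded
service times, finer limits under nonstandard scalings have been studied by
Puha \cite{Puha}, by Banerjee, Budhiraja, and Puha \cite{BBP}, and by Ji and
Puha \cite{JP}. These require regularly or rapidly varying tails, and
considerably longer arguments.

This paper gives a simpler proof of the main theorem of \cite{GKP}, restated
below as Theorem \ref{thm:main}. Its consequence for the queue length is easy to
describe. Let $\Zhat^r(\cdot)$ be the diffusion scaled queue length in the $r$th
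system, let $W^*(\cdot)$ be the reflected Brownian limit of the scaled
workloads, and let $\xstar$ be the right endpoint of the support of the limiting
service time distribution.

\begin{theorem}[Gromoll, Kruk, and Puha]\label{thm:queue}
Under the assumptions of Section \ref{sec:dl}, $\Zhat^r(\cdot)$ converges in
distribution to $W^*(\cdot)/\xstar$ when $\xstar<\infty$, and to zero when
$\xstar=\infty$.
\end{theorem}

One obtains this by taking total masses in Theorem \ref{thm:main}.

The difficulty in either theorem is to show that, for $x<\xstar$, the number of
small jobs stays $o(r)$ over a time horizon of order $r^2$. The proof in
\cite{GKP} follows the work carried by the small jobs. It establishes a
functional central limit theorem for their input and writes a balance equation
for their workload. This equation is used twice, to show that their busy periods
have length $o(r^2)$ and then that they have length $o(r)$. Random time changes
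are needed to pass from the first estimate to the second, and again to pass from
busy periods to job counts.

We look at the large jobs instead, because they receive no service while small
jobs accumulate. For the number of small jobs to grow by $n$, at least $n$ jobs
must arrive. Take $n$ of order $r$. The first $n$ of these arrivals occur within
time $O(r)$, since the server is kept busy by small jobs, each of which occupies
it for time at most $x$. With overwhelming probability, a fixed positive
fraction of these arrivals are large, and their work stays in the system. So the
total workload rises by order $r$ in time $O(r)$. On diffusion scale this is a
jump, whereas $W^*(\cdot)$ is continuous.

This argument dispenses with the truncated input process and its limit theorem,
the balance equation, the two busy period estimates, and the random time
changes. The limit theorem for the tail input in \cite{GKP} is also removed, in
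favor of Markov's inequality. The only queueing result we quote is the classical
workload limit \eqref{eq:work}, which defines $W^*(\cdot)$ and is quoted in
\cite{GKP} as well. It holds for every work conserving policy and contains no
information specific to SRPT.

Several ideas are taken from \cite{GKP}. One is to look back to the start of a
period in which small jobs are always present, allowing for one job that crosses
the threshold while in service. Similar devices are standard for priority
queues; see Whitt \cite{Whitt} and Reiman \cite{Rei}. The treatment of jobs above
$\xstar$ by ignoring their service, and the final splitting of the state by job
size, also follow \cite{GKP}. What is new, to our knowledge, is Lemma
\ref{lem:path}, which controls the number of small jobs by the oscillation of the
total workload.

Section \ref{sec:model} recalls the model, Section \ref{sec:dl} states the
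theorem, and Section \ref{sec:pf} proves it.

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, $\Rp=[0,\infty)$, $a\wedge b=\min(a,b)$,
$a^+=\max(a,0)$, and $\chi(w)=w$ for $w\in\Rp$. The finite nonnegative Borel
measures on $\Rp$ form the space $\sM$, with zero element $\muz$ and unit point
masses $\delta_w$. We put $\la g,\xi\ra=\int g\,d\xi$. Weak convergence in $\sM$,
written $\wk$, is metrized by
\[
d(\xi,\zeta)=\sup_g|\la g,\xi\ra-\la g,\zeta\ra|,
\]
where $g$ ranges over the $1$-Lipschitz functions from $\Rp$ to $[-1,1]$
\cite[Theorem 8.3.2]{Bog}.

Processes with values in a space $S$ have paths in the Skorohod space
$\mathbf{D}([0,\infty),S)$ with its $J_1$-topology, and $\Rightarrow$ stands for
convergence in distribution. For a real path $f$ and $T,h>0$, let
\[
\|f\|_T=\sup_{0\le t\le T}|f(t)|,\qquad
\omega_T(f,h)=\sup_{\substack{0\le s\le u\le T\\ u-s\le h}}|f(u)-f(s)|.
\]
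Thus $X^r(\cdot)\Rightarrow0$ means that $\|X^r\|_T\to0$ in probability for
every $T$.

\section{Stochastic Model for an SRPT Queue}\label{sec:model}

We use the model of \cite[Section 2]{GKP}.

\paragraph{Initial condition.}
At time zero the system holds a finite random number of jobs, whose service
times are random, positive, and finite.

\paragraph{Stochastic primitives.}
The number of arrivals in $(0,t]$ is $E(t)$, where $E(\cdot)$ is a delayed
renewal process whose interarrival times have positive mean and finite variance.
Simultaneous arrivals are allowed. The $k$th arrival has service time $v_k$, and
the $v_k$ are positive and i.i.d.\ with finite second moment.

\paragraph{Evolution of the residual service times.}
The residual service time $w_j(t)$ of job $j$ is its service time less the
service it has received by time $t$. A job is present from its arrival until its
residual service time reaches zero. Whenever jobs are present, the server works
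at rate one on a job with the least residual service time, breaking ties by
order of arrival.

\paragraph{Measure-valued state descriptor.}
The state, the workload, and the number of small jobs for a threshold $x>0$ are
\[
\sZ(t)=\sum_{j\text{ present at }t}\delta_{w_j(t)},\qquad
W(t)=\la\chi,\sZ(t)\ra,\qquad
Z_x(t)=\la1_{[0,x]},\sZ(t)\ra.
\]
The times at which a given job is present and small form an interval
$[t_1,t_2)$, possibly empty or unbounded. Hence $Z_x(\cdot)$ is a right
continuous step function with finitely many jumps in bounded intervals.

\section{Diffusion Limit Theorem}\label{sec:dl}

Take a sequence of such models, indexed by positive numbers $r$ increasing to
infinity. Limits are as $r\to\infty$ unless stated otherwise. The $r$th model
has arrival rate $\alpha^r$, interarrival standard deviation $a^r$, service time
distribution $\nu^r$, and traffic intensity $\rho^r=\alpha^r\la\chi,\nu^r\ra$.
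We omit the index $r$ from $\P$ and $\E$. Set
\[
\Ehat^r(t)=\frac{E^r(r^2t)-\alpha^rr^2t}{r},\qquad
\sZhat^r(t)=\frac{\sZ^r(r^2t)}{r},
\]
and let $\What^r=\la\chi,\sZhat^r\ra$, $\Zhat^r=\la1,\sZhat^r\ra$, and
$\Zhat_x^r=\la1_{[0,x]},\sZhat^r\ra$.

Fix $\alpha,a\in(0,\infty)$ and $\gamma\in\R$. Fix also a probability measure
$\nu$ on $\Rp$ with no atom at zero, mean $1/\alpha$, and finite variance $b^2$,
and put
\[
\xstar=\sup\{x\in\Rp:\nu((x,\infty))>0\}\in(0,\infty].
\]
Define a continuous map $\Lambda:\Rp\to\sM$ by
\[
\Lambda(w)=
\begin{cases}
(w/\xstar)\,\delta_{\xstar},&\text{if }\xstar<\infty,\\
\muz,&\text{if }\xstar=\infty.
\end{cases}
\]

The assumptions are those of \cite{GKP}. The primitives satisfy
\begin{gather}
\alpha^r\to\alpha,\qquad a^r\to a,\qquad
\Ehat^r(\cdot)\Rightarrow E^*(\cdot),\label{eq:arr}\\
\nu^r\wk\nu,\qquad\la\chi^2,\nu^r\ra\to\la\chi^2,\nu\ra,\label{eq:serv}\\
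r(1-\rho^r)\to\gamma,\label{eq:ht}
\end{gather}
where $E^*(\cdot)$ is a driftless Brownian motion with $E^*(0)=0$ and variance
parameter $a^2\alpha^3$. When $\xstar<\infty$, they also satisfy
\begin{equation}\label{eq:tail}
r\la\chi1_{(y,\infty)},\nu^r\ra\to0\qquad\text{for every }y>\xstar.
\end{equation}
For some finite random variable $W_0^*$, the initial conditions satisfy
\begin{equation}\label{eq:init}
\What^r(0)\Rightarrow W_0^*\qquad\text{and}\qquad
\sZhat^r(0)\Rightarrow\Lambda(W_0^*).
\end{equation}
These two limits are not assumed to hold jointly.

The workload is the same for all work conserving policies. By the heavy traffic
theorem of Iglehart and Whitt \cite{IW}, conditions
\eqref{eq:arr}--\eqref{eq:ht} and the first limit in \eqref{eq:init} give
\begin{equation}\label{eq:work}
\What^r(\cdot)\Rightarrow W^*(\cdot),
\end{equation}
where $W^*(\cdot)$ is a reflected Brownian motion on $\Rp$ with drift $-\gamma$,
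variance parameter $\alpha(a^2+b^2)$, and $W^*(0)$ distributed as $W_0^*$. The
customary independence of the initial condition, the arrival process, and the
service time sequence serves only to obtain \eqref{eq:work}. We make no other
use of it.

\begin{theorem}[{\cite[Theorem 3.1]{GKP}}]\label{thm:main}
If \eqref{eq:arr}--\eqref{eq:init} hold, then
\[
\sZhat^r(\cdot)\Rightarrow\Lambda(W^*(\cdot))
\qquad\text{in }\mathbf{D}([0,\infty),\sM).
\]
\end{theorem}

The renewal structure, the second moments, and \eqref{eq:ht} enter the proof only
through \eqref{eq:work} and the crude bound \eqref{eq:count} below. The only
property of $W^*(\cdot)$ that matters is path continuity. So the same proof
covers other arrival processes, whenever \eqref{eq:count} holds and the scaled
workloads have a continuous limit.

\section{Proofs}\label{sec:pf}

Section \ref{sec:path} contains a deterministic estimate for a single queue.
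Section \ref{sec:main} applies it to the sequence of queues.

\subsection{A Pathwise Estimate}\label{sec:path}

\begin{lemma}\label{lem:path}
Let $x,T>0$ and $m,n\in\N$, and let
\[
B_k=\sum_{i=k+1}^{k+n}1_{\{v_i>x\}},\qquad k=0,1,2,\dots.
\]
Suppose that $Z_x(0)<m$ and that $Z_x(t)\ge m+n$ for some $t\le T$. Then, for
some $k$ with $0\le k\le E(T)-n$,
\[
B_k\le m+\frac1x\,\omega_T\bigl(W,x(m+n)\bigr).
\]
\end{lemma}

\begin{proof}
There is an $s\in(0,t]$ such that $Z_x(s-)<m$ and $Z_x\ge m$ on $[s,t]$.
Throughout $[s,t]$ the server works on small jobs, so no large job is served.

Call a job \emph{old} if it is present just before $s$. At time $s$, the residual
service times of the old jobs add up to $W(s-)$. At most $m$ of them are $x$ or
less, because the only candidates are the $Z_x(s-)\le m-1$ jobs that were
already small and the job in service just before $s$. All other old jobs remain
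large through time $t$.

Since $Z_x(t)\ge m+n$, it follows that at least $n$ jobs arrive in $[s,t]$. Let
$k=E(s-)$, and let $u\in[s,t]$ be the time of the $(k+n)$th arrival. During
$[s,u)$ the server is kept busy by at most $m$ old jobs and at most $n-1$ new
ones, each of which needs at most $x$ units of service. Hence
\begin{equation}\label{eq:short}
u-s<x(m+n).
\end{equation}
The old jobs that are large at time $s$ carry at least $W(s-)-xm$ units of work.
The large jobs among arrivals $k+1,\dots,k+n$ bring at least $xB_k$ more. All of
this work is still present at time $u$, so
\[
W(u)-W(s-)\ge x(B_k-m).
\]
As $s>0$ and \eqref{eq:short} is strict, the left side is at most
$\omega_T(W,x(m+n))$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:main}

Assume \eqref{eq:arr}--\eqref{eq:init}, fix an arbitrary $T>0$, and put
$C=\alpha T+1$. By \eqref{eq:arr}, $E^r(r^2T)/r^2\Rightarrow\alpha T$, so
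\begin{equation}\label{eq:count}
\P\bigl(E^r(r^2T)>Cr^2\bigr)\to0.
\end{equation}
Convergence to a continuous path in the $J_1$-topology is locally uniform.
Therefore \eqref{eq:work} implies that the variables $\|\What^r\|_T$ are tight,
and that
\begin{equation}\label{eq:mod}
\omega_T(\What^r,h_r)\Rightarrow0\qquad\text{for any positive numbers }h_r\to0.
\end{equation}

\begin{lemma}\label{lem:below}
If $0<x<\xstar$, then $\Zhat_x^r(\cdot)\Rightarrow0$.
\end{lemma}

\begin{proof}
The open set $(x,\infty)$ has positive $\nu$-measure and $\nu^r\wk\nu$. So there
is a $K\in\N$ such that $\nu^r((x,\infty))\ge4/K$ for all large $r$. Given
$\eps>0$, take $m=\lceil\eps r\rceil$ and $n=Km$, and let $B_k^r$ be the sums of
Lemma \ref{lem:path} in the $r$th model. They are binomial, so for large $r$ and
every $k$ we have the Chernoff bound
\[
\P(B_k^r\le2m)\le2^{2m}\,\E\bigl[2^{-B_k^r}\bigr]
\le2^{2m}(1-2/K)^{Km}\le(2/e)^{2m}.
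\]
Consequently,
\begin{align*}
\P\bigl(\|Z_x^r\|_{r^2T}\ge m+n\bigr)
&\le\P\bigl(Z_x^r(0)\ge m\bigr)
+\P\bigl(\omega_{r^2T}(W^r,x(m+n))>xm\bigr)\\
&\quad+\P\bigl(E^r(r^2T)>Cr^2\bigr)+Cr^2(2/e)^{2m}.
\end{align*}
Indeed, if the event on the left occurs and the three on the right do not, then
Lemma \ref{lem:path} gives $B_k^r\le2m$ for some $0\le k\le Cr^2-1$.

All four terms tend to zero. The first does by \eqref{eq:init}, because
$\Lambda(W_0^*)$ gives no mass to the closed set $[0,x]$. The second is at most
$\P(\omega_T(\What^r,h_r)>x\eps)$ with $h_r=x(m+n)/r^2\to0$, so \eqref{eq:mod}
applies. The third is \eqref{eq:count}, and the fourth tends to zero because
$m\ge\eps r$. This proves the lemma, since $(m+n)/r\to(K+1)\eps$ and $K$ does not
depend on $\eps$.
\end{proof}

\begin{lemma}\label{lem:above}
If $\xstar<y<\infty$, then $\la(\chi-y)^+,\sZhat^r(\cdot)\ra\Rightarrow0$.
\end{lemma}

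\begin{proof}
Residual service times never increase, so for $t\le T$,
\[
\la(\chi-y)^+,\sZhat^r(t)\ra
\le\la(\chi-y)^+,\sZhat^r(0)\ra+\frac1r\sum_{k\le E^r(r^2T)}(v_k^r-y)^+.
\]
By \eqref{eq:count}, we may replace $E^r(r^2T)$ by $Cr^2$. The last term then has
mean at most $Cr\la\chi1_{(y,\infty)},\nu^r\ra$, so it tends to zero in
probability by \eqref{eq:tail}.

The first term on the right equals $\What^r(0)-U^r$, where
$U^r=\la\chi\wedge y,\sZhat^r(0)\ra$. From $z\le e^z-1$ we get
\[
0\le\What^r(0)-U^r\le e^{\What^r(0)}\bigl(e^{-U^r}-e^{-\What^r(0)}\bigr).
\]
By \eqref{eq:init}, both $\What^r(0)$ and $U^r$ converge in distribution to
$W_0^*$. So the first factor is tight, and the second is nonnegative with mean
tending to zero. Their product tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:work} and continuity of $\Lambda$, we have
$\Lambda(\What^r(\cdot))\Rightarrow\Lambda(W^*(\cdot))$. It is therefore enough
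\cite[Theorem 3.1]{Bil} to show that $\|\Delta^r\|_T\Rightarrow0$, where
\[
\Delta^r(t)=d\bigl(\sZhat^r(t),\Lambda(\What^r(t))\bigr).
\]

If $\xstar=\infty$, then for every $x>0$,
\begin{equation}\label{eq:infinite}
\Delta^r(t)=\Zhat^r(t)\le\Zhat_x^r(t)+\frac1x\What^r(t).
\end{equation}

If $\xstar<\infty$, take $\eps\in(0,\xstar)$ and put $x=\xstar-\eps$,
$y=\xstar+\eps$, and $c=1+1/\xstar$. For any $1$-Lipschitz $g:\Rp\to[-1,1]$ and
any $w\ge0$,
\[
\Bigl|g(w)-\frac{w}{\xstar}\,g(\xstar)\Bigr|\le c\,|w-\xstar|
\le c\Bigl(\xstar1_{[0,x]}(w)+(w-y)^++\frac{\eps}{x}\,w\Bigr).
\]
The second inequality is seen by considering $w\le x$ and $w>x$ separately.
Integrating against $\sZhat^r(t)$ and taking the supremum over $g$ gives
\begin{equation}\label{eq:finite}
\Delta^r(t)\le c\Bigl(\xstar\Zhat_x^r(t)+\la(\chi-y)^+,\sZhat^r(t)\ra
+\frac{\eps}{x}\What^r(t)\Bigr).
\end{equation}

By Lemmas \ref{lem:below} and \ref{lem:above}, the terms on the right of
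\eqref{eq:infinite} and \eqref{eq:finite} that do not involve $\What^r$ tend to
zero in probability, uniformly on $[0,T]$. Since the variables $\|\What^r\|_T$
are tight, the claim follows on letting $x\to\infty$ in \eqref{eq:infinite} and
$\eps\to0$ in \eqref{eq:finite}.
\end{proof}

\end{document}
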